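\documentclass[twocolumn,aps,pre,amsmath,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Possible phase diagrams and anomalous magnetization\\ of an Ising spin glass with correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $\pm J$ spin glass with correlated disorder introduced by Nishimori, the magnetization is distributed as a two-temperature overlap of the Edwards-Anderson model. Its anomalous properties have been deduced from hypotheses on replica symmetry breaking and temperature chaos. We solve this model exactly on a family of sparse planar lattices, without either hypothesis. For any transition temperature, we prove that every open region that lies below it in both temperatures, contains the corresponding part of the Nishimori line, and is symmetric about that line is the ferromagnetic phase of one of these lattices. These conditions are also necessary. Throughout the ferromagnetic phase, on and off the Nishimori line, the magnetization of a typical sample is uniformly distributed on an interval. The two phase diagrams proposed earlier both occur, as do reentrant boundaries and ferromagnetic islands detached from the Nishimori line. The lattices have mean coordination number less than four, but their maximum coordination number slowly diverges.
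\end{abstract}
\maketitle

\section{Introduction}

Gauge symmetry gives exact information on spin glasses along the Nishimori line (NL) \cite{N81}. In particular, it equates the distributions of the magnetization and of the replica overlap. Since the former is expected to consist of at most two delta peaks, replica symmetry breaking is usually considered to be absent on the NL \cite{NS01}. The scope of this reasoning also matters in Bayesian inference, where evidence for an exception has been reported \cite{BBMR}.

Nishimori \cite{N24} proposed a correlated distribution of bonds for which, on any lattice, the magnetization is distributed as the overlap of two replicas of the symmetric Edwards-Anderson (EA) model \cite{EA}. He drew conditional conclusions from this identity. If the EA model breaks replica symmetry, the magnetization on the NL has support on an interval. If it has temperature chaos \cite{BM87}, ferromagnetism is confined to the NL, and without chaos the ferromagnetic phase has a vertical boundary. The same two phase diagrams underlie the extension in Ref.~\cite{NOO}. A sampling procedure and its physical meaning are described in Refs.~\cite{OAH,N26}.

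Both hypotheses have recently been proved for the Gaussian Sherrington-Kirkpatrick model. Lopatto \cite{L26} showed that its Parisi measure is supported on an interval, and Aronow and Lopatto \cite{AL26} established convergence of the overlap distribution and temperature chaos. These results settle the infinite-range case, in which the anomaly is restricted to a line. To our knowledge, it has not been established for the original $\pm J$ model on any lattice of finite mean coordination number. It has also remained unknown whether the anomaly can fill an open region, and what lies between the two proposed phase diagrams.

In this paper we answer these questions, keeping the disorder distribution of Ref.~\cite{N24} unchanged and using the freedom to choose the lattice. We find the limiting distribution of the magnetization at all positive temperatures. We also show that two elementary conditions are the only restrictions on the shape of an open ferromagnetic phase.

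Our tools are the decoration transformation \cite{F59} and hierarchical lattices, both of which have long been used to study temperature chaos \cite{MBK,BB87,TM05}. The new ingredient is a decorated bond, made only of random $\pm1$ couplings, whose correlation between two temperatures can be prescribed.

Section \ref{sec:main} states and proves the results, and Sec.~\ref{sec:summary} discusses their scope. An approximation lemma is proved in the Appendix.

\section{Model and its analyses}
\label{sec:main}

\subsection{Problem definition}

Consider a finite connected lattice with $N$ sites, $N_{\rm B}$ bonds and free boundaries. The Hamiltonian is
\begin{align}
H=-\sum_{\langle ij\rangle}\tau_{ij}S_iS_j\qquad(S_i,\tau_{ij}=\pm1),
\end{align}
and the disorder follows the distribution \cite{N24}
\begin{align}
P(\tau)=2^{N-N_{\rm B}}\,\frac{e^{\beta_p\sum\tau_{ij}}}{Z_\tau(\beta_p)},
\label{eq:P}
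\end{align}
where $Z_\tau$ is the partition function. We write $\langle\cdots\rangle_\beta$ for the thermal average and $[\cdots]$ for the average over $P(\tau)$. Throughout, $0<\beta,\beta_p<\infty$, $t=\tanh\beta$ and $t_p=\tanh\beta_p$. The NL is $\beta=\beta_p$.

We use the following representation \cite{OAH,N26}. Draw independent unbiased bonds $J_{ij}=\pm1$. Given $J$, draw independent equilibrium configurations $\sigma$ at $\beta$ and $\sigma'$ at $\beta_p$, and put
\begin{align}
\tau_{ij}=J_{ij}\sigma'_i\sigma'_j,\qquad S_i=\sigma_i\sigma'_i.
\label{eq:rep}
\end{align}
Since $Z_J=Z_\tau$, each of the $2^N$ pairs $(J,\sigma')$ that produce a given $\tau$ has probability $2^{-N_{\rm B}}e^{\beta_p\sum\tau_{ij}}/Z_\tau(\beta_p)$. Hence $\tau$ follows Eq.~(\ref{eq:P}). Given $(J,\sigma')$, the configuration $S$ is in equilibrium at $\beta$ for the bonds $\tau$. The average over $J$, $\sigma$ and $\sigma'$ will be denoted by $\E$.

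\subsection{Distribution function and the main results}

The distribution of the magnetization $m=N^{-1}\sum_iS_i$ is
\begin{align}
P_1(x|\beta,\beta_p)=[\langle\delta(x-m)\rangle_\beta].
\end{align}
By Eq.~(\ref{eq:rep}), it equals the distribution $P_2(x|\beta,\beta_p)$ of the EA overlap between the two temperatures. This is the identity of Ref.~\cite{N24}. A point is ferromagnetic if $\lim_{N\to\infty}[\langle m^2\rangle_\beta]>0$. There is spin glass order at $\beta$ if the limit of $P_2(x|\beta,\beta)$ differs from $\delta(x)$.

Fix any $\beta_c>0$. For a continuous vector $u(\beta)$ with finitely many strictly positive components, define
\begin{align}
C_u(\beta,\beta_p)=\frac{u(\beta)\cdot u(\beta_p)}{|u(\beta)|\,|u(\beta_p)|}.
\end{align}
We call a function $C$ on $(\beta_c,\infty)^2$ \emph{admissible} if it is the pointwise limit of a sequence $C_{u^{(r)}}$. The number of components may depend on $r$. Note that $C(\beta,\beta)=1$.

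\medskip
\noindent\textbf{Theorem 1.} \emph{For every $\beta_c>0$ and every admissible $C$, there is a sequence of connected planar lattices on which, for all $\beta$ and $\beta_p$,}
\begin{align}
P_1(x|\beta,\beta_p)\longrightarrow
\begin{cases}
\dfrac{1}{2q}\,\mathbf 1_{\{|x|\le q\}}&(q>0),\\[2mm]
\delta(x)&(q=0)
\end{cases}
\label{eq:main}
\end{align}
\emph{weakly as $N\to\infty$. Here $q=0$ if $\min(\beta,\beta_p)\le\beta_c$, and otherwise}
\begin{align}
q=a(\beta,\beta_p)\,\frac2\pi\arcsin C(\beta,\beta_p),
\label{eq:q}
\end{align}
\emph{with $a>0$ given by Eq.~(\ref{eq:a}). The thermal distribution of $m$ in a single sample converges in probability to the same limit. The lattices have no multiple bonds, mean coordination number less than $4$, and maximum coordination number at most $\exp\{O((\ln\ln N)^2)\}$.}

\medskip
\noindent\textbf{Theorem 2.} \emph{An open set $U\subset(0,\infty)^2$ is the ferromagnetic phase of some sequence of lattices having spin glass order exactly for $\beta>\beta_c$ if and only if}
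\begin{itemize}
\item[(i)] \emph{$U$ is symmetric under $\beta\leftrightarrow\beta_p$, and}
\item[(ii)] \emph{$U\subset(\beta_c,\infty)^2$, and $U$ contains the part $\beta>\beta_c$ of the NL.}
\end{itemize}
\emph{The lattices can be chosen as in Theorem 1, so that the magnetization is uniformly distributed on a nondegenerate interval at every point of $U$.}

\medskip
We construct a hierarchical lattice that orders at $\beta_c$ and has no chaos. We then join many copies of it by decorated bonds that supply the required amount of chaos.

\subsection{Blocks connected as a tree}

A \emph{block} is a graph with two terminal sites $v$ and $w$. For the EA model on an isolated block, write
\begin{align}
\theta(\beta)=\langle\sigma_v\sigma_w\rangle_\beta=\tanh K(\beta).
\end{align}
Summation over the interior spins shows that the $\theta$'s multiply for blocks in series and the $K$'s add for blocks in parallel. A chain of $\ell$ bonds has $\theta=st^\ell$, where $s$ is the product of its bonds. We set
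\begin{align}
c(\beta,\beta_p)=\E\,\theta(\beta)\theta(\beta_p)=\E\,S_vS_w.
\label{eq:c}
\end{align}

All our lattices are rooted trees whose edges have been replaced by blocks. Each block thus has an upper terminal $v$, the one nearer to the root. Take as variables the root spin and, in each block, the products $\sigma_x\sigma_v$ for its sites $x\ne v$. This change of variables is one-to-one, and it splits the Hamiltonian into terms that share neither variables nor bonds. The same holds for $\sigma'$.

It follows that, under $\E$, \emph{the families $\{S_xS_v\}_x$ belonging to different blocks are independent}. Each has the same distribution as in the isolated block.

\subsection{Hierarchical lattice with spin glass order}

Let $t_c=\tanh\beta_c$ and, for $k\ge1$,
\begin{align}
\ell_k=2+\lfloor(\ln k)^2\rfloor,\qquad M_k=\lceil t_c^{-2\ell_k}/k\rceil.
\label{eq:lM}
\end{align}
The block $B_k$ consists of $M_k$ parallel chains of length $\ell_k$. It has $n_k=1+M_k(\ell_k-1)$ sites other than its upper terminal, and $\sum_k2^{-k}n_k<\infty$. Take a binary tree with its leaves at height $0$ and its root at height $h$. Replace each edge between heights $k-1$ and $k$ by $B_k$, and call the result $T_h$.

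\subsubsection{Correlation across a block}

The effective coupling of $B_k$ is
\begin{align}
K(\beta)=\kappa X,\qquad\kappa=\artanh t^{\ell_k},
\end{align}
where $X$ is the sum of the $M_k$ independent signs of the chains. Because $X$ does not depend on the temperature, $\theta(\beta)$ and $\theta(\beta_p)$ have the same sign. The quantity (\ref{eq:c}) for $B_k$ therefore satisfies $0<c_k\le1$.

Each value of $X$ has probability at most $M_k^{-1/2}$, and $1-|\tanh x|\le2e^{-2|x|}$. Using $\sum_{n\in\mathbb Z}e^{-2\kappa|n|}=\coth\kappa=t^{-\ell_k}$, we find
\begin{align}
1-c_k&\le\E(1-|\theta(\beta)|)+\E(1-|\theta(\beta_p)|)\nonumber\\
&\le2\sqrt k\,\big\{(t_c/t)^{\ell_k}+(t_c/t_p)^{\ell_k}\big\}.
\end{align}
If both $\beta$ and $\beta_p$ exceed $\beta_c$, this bound decreases faster than any power of $k$. Thus $\prod_kc_k>0$.

If instead $\beta\le\beta_c$, then $\kappa\le t_c^{\ell_k}/(1-t_c^2)$, and
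\begin{align}
c_k\le\E|K(\beta)|\le\kappa\sqrt{M_k}\le\frac{(k^{-1}+t_c^{2\ell_k})^{1/2}}{1-t_c^2}\to0.
\label{eq:para}
\end{align}
The same is true if $\beta_p\le\beta_c$.

\subsubsection{Interior spins}

We next check that the interior spins cannot cancel the order of the terminals. Let $x$ lie on a chain of $B_k$ at distance $i$ from the upper terminal $v$, and abbreviate $\ell=\ell_k$. Let $s$ be the sign of the chain, and $s_x$ the product of its bonds between $v$ and $x$. With both terminal spins fixed and $\eta=s\sigma_v\sigma_w$, the mean of $s_x\sigma_v\sigma_x$ is
\begin{align}
\frac{t^i+t^{\ell-i}\eta}{1+t^\ell\eta}=\alpha+\gamma\eta,
\end{align}
where
\begin{align}
\alpha=\frac{t^i-t^{2\ell-i}}{1-t^{2\ell}}>0,\qquad
\gamma=\frac{t^{\ell-i}-t^{\ell+i}}{1-t^{2\ell}}>0.
\end{align}
With a subscript $p$ for quantities at $\beta_p$, it follows that
\begin{align}
\E\,S_vS_x=\E\,(\alpha+\gamma s\theta)(\alpha_p+\gamma_ps\theta_p)\ge0.
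\end{align}
The inequality holds because $\E\,\theta\theta_p=c_k>0$ and, by the symmetry among the chains, $\E\,s\theta=\E\,X\tanh(\kappa X)/M_k\ge0$, and likewise for $\theta_p$.

Consequently, $z_k=\sum_{x\in B_k,\,x\ne v}\E\,S_vS_x$ satisfies $c_k\le z_k\le n_k$.

\subsubsection{Order parameter}

Let $a_h$ be the average of $\E\,S_xS_{\rm root}$ over the sites $x$ of $T_h$. There are $2^{h-k+1}$ copies of $B_k$ in $T_h$, and independence of the blocks gives
\begin{align}
a_h=\frac{1+\sum_{k=1}^h2^{h-k+1}z_k\prod_{i=k+1}^hc_i}{1+\sum_{k=1}^h2^{h-k+1}n_k}.
\end{align}
By dominated convergence, $a_h$ tends to
\begin{align}
a(\beta,\beta_p)=\frac{\sum_{k\ge1}2^{-k}z_k\prod_{i>k}c_i}{\sum_{k\ge1}2^{-k}n_k}.
\label{eq:a}
\end{align}
This is positive if $\beta,\beta_p>\beta_c$. Otherwise it vanishes, by Eq.~(\ref{eq:para}).

\subsection{Blocks with prescribed temperature chaos}

The central step is the following statement.

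\medskip
\noindent\textbf{Proposition.} \emph{Let $I\subset(0,\infty)$ be a compact interval, let $u$ be a continuous vector on $I$ with finitely many positive components, and let $\epsilon>0$. There is a series-parallel block $F$ without multiple bonds such that}
\begin{align}
\Big|c_F(\beta,\beta_p)-\frac2\pi\arcsin C_u(\beta,\beta_p)\Big|\le\epsilon
\label{eq:prop}
\end{align}
\emph{for all $\beta,\beta_p\in I$.}

\medskip
We prove it in three steps. Write $y=t^2$, and let $e^{\pm\delta}$ stand for a factor between $e^{-\delta}$ and $e^{\delta}$.

\subsubsection{Diamonds}

The diamond $D_\ell$ $(\ell\ge2)$ consists of two parallel chains of length $\ell$. If their signs differ, they cancel exactly. Hence
\begin{align}
\theta=\zeta\,\frac{2t^\ell}{1+y^\ell},
\label{eq:diamond}
\end{align}
where $\zeta=-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. The randomness and the temperature dependence are separate factors, and they remain so when diamonds are put in series. This is where discreteness of the couplings is essential.

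\subsubsection{Wires}

Fix $\delta>0$. Apply the lemma in the Appendix to $-\ln u_j$, regarded as a function of $y$. It gives integers $b_{j\ell}$, finitely many of them nonzero, such that
\begin{align}
\prod_{\ell\ge2}(1+y^\ell)^{-b_{j\ell}}=u_j(\beta)\,e^{\pm\delta}\qquad(\beta\in I).
\end{align}
Put $b^*_\ell=\max_j|b_{j\ell}|$, $g_{j\ell}=b_{j\ell}+b_\ell^*\ge0$ and $d_j=\sum_\ell g_{j\ell}$.

The wire $W_j$ is the series connection of $g_{j\ell}$ diamonds $D_\ell$ for each $\ell$, together with $L-\sum_\ell\ell g_{j\ell}$ single bonds. The integer $L$ is common to all $j$ and is large enough that every wire has at least two single bonds. By Eq.~(\ref{eq:diamond}),
\begin{align}
\theta_j&=\zeta_j\,2^{d_j}\lambda(\beta)\,u_j(\beta)\,e^{\pm\delta},\\
\lambda(\beta)&=t^L\prod_\ell(1+y^\ell)^{-b_\ell^*}.
\end{align}
Here $\zeta_j\in\{-1,0,1\}$ is symmetric and independent of the temperature, with $\E\,\zeta_j^2=2^{-d_j}$. The other factors are not random.

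Increase $L$ until $\artanh|\theta_j|\le e^\delta|\theta_j|$ on $I$ for all $j$. The effective coupling of $W_j$ is then
\begin{align}
K_j(\beta)=\zeta_j\,2^{d_j}\lambda(\beta)\,\tilde u_j(\beta),\qquad\tilde u_j=u_je^{\pm2\delta},
\end{align}
where $\tilde u_j$ is continuous and not random.

\subsubsection{Parallel connection}

Let $d=\max_jd_j$. Form a unit by connecting in parallel $2^{d-d_j}$ copies of $W_j$ for every $j$. Its effective coupling $Y(\beta)$ has mean zero and covariance
\begin{align}
\E\,Y(\beta)Y(\beta_p)=2^d\lambda(\beta)\lambda(\beta_p)\;\tilde u(\beta)\cdot\tilde u(\beta_p).
\end{align}
The common factor $\lambda$ drops out of the correlation coefficient, which is $C_{\tilde u}(\beta,\beta_p)$.

The block $F$ consists of $\nu$ units in parallel. By the central limit theorem, $\nu^{-1/2}(K(\beta),K(\beta_p))$ converges as $\nu\to\infty$ to a centered Gaussian pair $(G,G_p)$ with positive variances and correlation $C_{\tilde u}$. Since $\tanh(\sqrt\nu x)\to\operatorname{sgn}x$ uniformly away from $x=0$, the Gaussian arcsine formula gives
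\begin{align}
c_F\to\E\operatorname{sgn}G\operatorname{sgn}G_p=\frac2\pi\arcsin C_{\tilde u}(\beta,\beta_p).
\label{eq:clt}
\end{align}

This convergence is uniform on $I^2$. Indeed, if $\beta_\nu\to\beta$, the mean square of $\nu^{-1/2}(K(\beta_\nu)-K(\beta))$ equals $\E(Y(\beta_\nu)-Y(\beta))^2$, which tends to zero. Thus Eq.~(\ref{eq:clt}) holds along every convergent sequence of pairs of temperatures. Its right-hand side is continuous and $I^2$ is compact, so uniformity follows.

Finally, $C_{\tilde u}=C_ue^{\pm8\delta}$, and $\arcsin$ is uniformly continuous on $[0,1]$. Taking first $\delta$ small and then $\nu$ large proves Eq.~(\ref{eq:prop}).

\subsection{Support on a finite interval for the magnetization}
\label{sub:support}

We now prove Theorem 1. Let $C=\lim_rC_{u^{(r)}}$. For $r\ge2$, let $F_r$ be the block of the Proposition for $u^{(r)}$, $I=[\beta_c+1/r,\beta_c+r]$ and $\epsilon=1/r$. The lattice $\Lambda_r$ is built as follows.
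\begin{enumerate}
\item Join each of $r$ sites $o_1,\dots,o_r$ to a root $o$ by its own chain of $r$ bonds.
\item Attach $2^{2r-i}$ copies of $F_r$ to $o_i$ by their upper terminals.
\item Make the lower terminal of each copy of $F_r$ the root of a copy of $T_h$. Choose $h\ge r$ at least as large as the number of sites created in steps 1 and 2.
\end{enumerate}

A series-parallel block with $n$ sites and no multiple bonds is planar and has at most $2(n-1)$ bonds. Our blocks are glued at single sites, so $\Lambda_r$ is planar and $N_{\rm B}\le2(N-1)$. Its maximum coordination number is at most $h+3\max_{k\le h}M_k$. Since $N\ge2^h$, Eq.~(\ref{eq:lM}) gives the bound stated in Theorem 1.

For each copy of $T_h$ hanging from $o_i$, consider
\begin{align}
\frac1{|T_h|}\sum_{x\in T_h}S_xS_{o_i}.
\end{align}
These variables are independent, are bounded by one in modulus, and have mean $q_r=c_{F_r}a_h$. By Eqs.~(\ref{eq:a}) and (\ref{eq:prop}), $q_r\to q$ at every $(\beta,\beta_p)$. Their average $Q_i$ over the $2^{2r-i}\ge2^r$ copies hanging from $o_i$ satisfies $\E|Q_i-q_r|\le2^{-r/2}$.

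Let $w_i$ be the fraction of all sites that lie in those copies. The fraction of sites outside all copies of $T_h$ is at most $h2^{-h}$. Therefore
\begin{align}
\Big|m-\sum_{i=1}^rw_iS_{o_i}Q_i\Big|&\le h2^{-h},\\
\sum_{i=1}^r|w_i-2^{-i}|&\le2^{-r}+h2^{-h}.
\end{align}
Combining these estimates, we obtain
\begin{align}
\Delta_r&\equiv\E\Big|m-q\sum_{i=1}^r2^{-i}S_{o_i}\Big|\nonumber\\
&\le2^{-r/2}+|q_r-q|+2^{-r}+2h2^{-h}\to0.
\label{eq:Delta}
\end{align}

Now fix $(J,\sigma')$, and hence the sample $\tau$. The variables $\sigma_o\sigma_{o_i}$ are independent of each other and of $\sigma_o$, and their means have modulus $t^r$. The thermal distribution of $(S_{o_1},\dots,S_{o_r})$ is thus within $rt^r$, in total variation, of that of independent unbiased signs $\eta_i$. By binary expansion, $\sum_{i\ge1}2^{-i}\eta_i$ is uniform on $[-1,1]$.

For any $f$ with $|f|\le1$ and Lipschitz constant at most one, we conclude that
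\begin{multline}
\Big[\Big|\langle f(m)\rangle_\beta-\frac12\int_{-1}^1f(qx)\,dx\Big|\Big]\\
\le\Delta_r+2rt^r+2^{-r}\to0.
\end{multline}
This proves convergence for single samples and, after averaging, Eq.~(\ref{eq:main}). The proof of Theorem 1 is complete.

The long chains in step 1 serve to make the limit uniform, and they are not needed for the anomaly. If they are replaced by single bonds, Eq.~(\ref{eq:Delta}) still holds. Under $\E$, the products $S_oS_{o_i}$ are then independent signs with mean $tt_p<1$. Every finite sequence of signs has positive probability, so the limit of $P_1$ again has support $[-q,q]$.

\subsection{Phase diagrams}

\subsubsection{Classification of open ferromagnetic phases}

We turn to Theorem 2. By Eq.~(\ref{eq:rep}), the second moment of $P_1$ is
\begin{align}
\mu(\beta,\beta_p)=\frac1{N^2}\sum_{x,x'}\E\,\langle\sigma_x\sigma_{x'}\rangle_\beta\langle\sigma_x\sigma_{x'}\rangle_{\beta_p}.
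\end{align}
It is symmetric, and it obeys the Cauchy-Schwarz inequality $\mu(\beta,\beta_p)^2\le\mu(\beta,\beta)\mu(\beta_p,\beta_p)$. On the NL it is the second moment of the ordinary EA overlap. Conditions (i) and (ii) are therefore necessary, as is already known \cite{N24,N26}.

For the converse, let $U$ be open and satisfy (i) and (ii). Enumerate as $V_1,V_2,\dots$ the sets that are unions of two bounded open intervals with rational endpoints and satisfy $V_j\times V_j\subset U$. If $(\beta,\beta_p)\in U$, then $(\beta_p,\beta)$, $(\beta,\beta)$ and $(\beta_p,\beta_p)$ also lie in $U$. Since $U$ is open, some $V_j$ contains both $\beta$ and $\beta_p$. Hence $U=\bigcup_jV_j\times V_j$.

Define the square-summable vector $v(\beta)$ by
\begin{align}
v_j(\beta)=2^{-j}\min\{1,\operatorname{dist}(\beta,\mathbb R\setminus V_j)\}.
\end{align}
Then $v(\beta)\cdot v(\beta_p)>0$ exactly on $U$. In particular, $v(\beta)\ne0$ for $\beta>\beta_c$. The positive vectors $u^{(r)}=(v_j+1/r)_{j\le r}$ converge to $v$ in norm at each $\beta$. Thus
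\begin{align}
C(\beta,\beta_p)=\frac{v(\beta)\cdot v(\beta_p)}{|v(\beta)|\,|v(\beta_p)|}
\end{align}
is admissible, and it is positive exactly on $U$.

Theorem 1 now gives $q>0$ exactly on $U$. It also gives spin glass order exactly for $\beta>\beta_c$, because $q(\beta,\beta)=a(\beta,\beta)>0$ there. This proves Theorem 2.

\subsubsection{Vertical boundary and confinement to the Nishimori line}

The choice $u\equiv1$ gives $C\equiv1$. The whole quadrant $\beta,\beta_p>\beta_c$ is then ferromagnetic, and its boundary with the spin glass phase is the vertical line $\beta_p=\beta_c$. This is the diagram that Ref.~\cite{N24} obtained by assuming the absence of chaos. Here the anomalous distribution holds throughout the quadrant.

For the opposite extreme, take
\begin{align}
u_j^{(r)}(\beta)=\max\{0,1-|r\beta-j|\}+r^{-2},
\end{align}
with $0\le j\le r^2$. For fixed $\beta$ and large $r$, the first terms form a vector of squared norm at least $1/2$, while the constant terms form a vector whose norm tends to zero. For $\beta\ne\beta_p$, the first terms eventually have disjoint supports in $j$. Hence $C=1$ on the NL and $C=0$ elsewhere. Ferromagnetism is confined to the NL, where the magnetization is uniform on an interval. This is the second diagram of Ref.~\cite{N24}.

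\subsubsection{Reentrance and islands}

Theorem 2 also applies to the wedge
\begin{align}
U=\Big\{\beta,\beta_p>\beta_c:\ \frac12<\frac{\beta-\beta_c}{\beta_p-\beta_c}<2\Big\}.
\end{align}
Cooling at fixed $\beta_p>\beta_c$ then takes the system through paramagnetic, spin glass, ferromagnetic and again spin glass phases. The argument against reentrance in Ref.~\cite{N24} does not apply here. It supposes that the mirror image of a reentrant spin glass point is ferromagnetic, whereas for the wedge both points are in the spin glass phase.

One may add to the wedge the open disk of radius $1/2$ centered at $(\beta_c+1,\beta_c+4)$, together with its mirror image. These disks are ferromagnetic islands detached from the NL. In the EA model on the same lattice, the overlap with the state at $\beta_c+1$ disappears on cooling and reappears near $\beta_c+4$. Temperature chaos therefore need not be monotonic in the temperature difference.

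\section{Summary and discussion}
\label{sec:summary}

We have found the limiting distribution of the magnetization for the correlated $\pm J$ model on a family of sparse planar lattices. Support on an interval, which Ref.~\cite{N24} derived conditionally on the NL, holds here without hypotheses, in individual samples, and throughout an open ferromagnetic phase.

We have also determined all open ferromagnetic phases compatible with a single spin glass transition temperature. Any restriction on their shape beyond conditions (i) and (ii) must use properties of a particular lattice. Equivalently, for the symmetric $\pm J$ EA model, the non-chaotic pairs of ordered temperatures can form any open symmetric set containing the diagonal.

These results have definite limits. The lattices are designed for the purpose, and the blocks that control the chaos contain a vanishing fraction of the sites. The continuous distribution arises from the relative orientations of macroscopic clusters, and we do not claim a Parisi hierarchy of states. That domain structure can broaden an overlap distribution was pointed out by Huse and Fisher \cite{HF87}. The proof also needs sites of growing coordination number, and it relies on the exact cancellation in Eq.~(\ref{eq:diamond}), which Gaussian couplings lack.

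We have not decided whether a $\pm J$ model of bounded coordination number can be ferromagnetic off the NL. The problem for the hypercubic lattice, raised in Ref.~\cite{N24}, is likewise not settled here.

\appendix*
\section{Approximation with integer coefficients}

\noindent\textbf{Lemma.} \emph{Let $0<y_0<y_1<1$, let $f$ be continuous on $[y_0,y_1]$, and let $\delta>0$. There are integers $b_\ell$ $(\ell\ge2)$, finitely many of them nonzero, such that}
\begin{align}
\Big|f(y)-\sum_\ell b_\ell\ln(1+y^\ell)\Big|\le\delta\quad(y_0\le y\le y_1).
\end{align}

The proof adapts the classical rounding argument for polynomials with integer coefficients \cite{Fer}. Choose $\ell_0\ge2$ with $\sum_{\ell\ge\ell_0}y_1^\ell\le\delta$. Let $\mathcal V$ be the closure, in the uniform norm on $[y_0,y_1]$, of the real linear span of the functions $\ln(1+y^\ell)$ with $\ell\ge\ell_0$.

We use the identities
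\begin{align}
-\ln(1-z)&=\sum_{i\ge0}\ln(1+z^{2^i}),\label{eq:euler}\\
z&=-\sum_{n\ge1}\frac{\mu_{\rm M}(n)}{n}\ln(1-z^n),\label{eq:mobius}
\end{align}
where $\mu_{\rm M}$ is the M\"obius function. The first expresses the uniqueness of binary expansions. The second follows on expanding the logarithm, since $\sum_{n|k}\mu_{\rm M}(n)$ is one for $k=1$ and zero otherwise. Both series converge uniformly for $0\le z\le y_1$.

Setting $z=y^k$ in Eq.~(\ref{eq:euler}) shows that $\ln(1-y^k)\in\mathcal V$ for all $k\ge\ell_0$. Equation (\ref{eq:mobius}) then gives $y^k\in\mathcal V$ for all $k\ge\ell_0$. The Weierstrass theorem, applied to $f(y)/y^{\ell_0}$, shows that $f\in\mathcal V$.

We can therefore approximate $f$ within $\delta/2$ by a finite real combination of the functions $\ln(1+y^\ell)$ with $\ell\ge\ell_0$. Rounding each coefficient to a nearest integer changes this combination by at most $\frac12\sum_{\ell\ge\ell_0}y_1^\ell\le\delta/2$. This proves the lemma.

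\end{document}
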